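\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\wa}{\mathtt{a}}
\newcommand{\wb}{\mathtt{b}}

\title{Lyndon factors and Fibonacci numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lyndon word, Fibonacci word, Christoffel word, Golden ratio, Periodicity}

\begin{document}

\begin{abstract}
Saari proved that a Lyndon word whose length is at least the Fibonacci number
$F_n$, $n\geq 3$, has at least $n$ distinct Lyndon factors, and that the
Fibonacci Lyndon words of length $F_n$ are the only ones with exactly $n$.
We give a short proof of the whole statement. The lower bound comes from listing
the factors by length, as in work of Gateva-Ivanova and Fl{\o}ystad.
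That the bound is attained comes from a one-paragraph exchange argument, which
excludes all further Lyndon factors directly from the definition of a Lyndon word.
We then deduce Saari's theorems on infinite words.
\end{abstract}

\maketitle

\section{Introduction}

A Lyndon word is a nonempty word that is strictly smaller, lexicographically,
than each of its nontrivial rotations. Apart from the letters, every such word
splits into two Lyndon words~\cite{CFL}, so a long Lyndon word has many Lyndon
factors. Saari~\cite{Saari} determined how many. If $w$ is a Lyndon word and
$|w|\geq F_n$ with $n\geq3$, then $w$ has at least $n$ distinct Lyndon factors,
with equality precisely for the Fibonacci Lyndon words of length~$F_n$.
We reprove this as Theorem~\ref{thm:main}. The resulting logarithmic bound is
Corollary~\ref{cor:log}, and Saari's results on aperiodic and recurrent infinite
words are Theorems~\ref{thm:aperiodic} and~\ref{thm:recurrent}.

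The theorem has two halves. The first is the bound, together with the fact that
no other word can attain it. Saari proves this by an induction with seven cases,
using central words and the theorem of Fine and Wilf. A much better idea appears
in the work of Gateva-Ivanova and Fl{\o}ystad on monomial
algebras~\cite[Proposition~7.3]{GF}: enumerate the Lyndon words in question by
increasing length. Our Lemma~\ref{lem:count} is their argument, and we claim only
a small streamlining of it.

The second half says that the Fibonacci Lyndon words have no unexpected Lyndon
factors. Saari derives it from the classification of the Lyndon factors of the
Fibonacci infinite word in~\cite{CS}, together with facts on palindromes and
reversals. Glen, Simpson, and Smyth~\cite{GSS} extend that route to Christoffel
words, and the classification has also been checked by a decision
procedure~\cite{DMSS}. The closest arguments to ours are those of Gateva-Ivanova
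and Fl{\o}ystad~\cite[Section~7]{GF}, who characterize the Fibonacci Lyndon words
by an infinite list of forbidden factors, and of Zhou and Lu~\cite[Section~2]{ZL},
who show that a proper Lyndon factor of such a word lies in one of its two
predecessors. Both papers use a recursion that depends on the parity of the index,
and both work out the lexicographic order of the whole sequence.

Our contribution is the proof of this second half in Lemma~\ref{lem:cut}, which we
have not found in the literature. We cut a Fibonacci Lyndon word into smaller and
smaller blocks, and stop when a given factor has just been cut out. Unless that
factor is a single block, moving one block from one of its ends to the other gives
a rotation that is no larger. No property of Lyndon words beyond the definition
enters this step. Moreover, we write the recursion as ``take the smaller of the
two products,'' and then neither half needs parity cases or the order of the
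sequence. The only result we quote for Theorem~\ref{thm:main} is the textbook
Lemma~\ref{lem:cfl}.

\section{Preliminaries}

Words are taken over a finite, totally ordered alphabet and are compared
lexicographically, a proper prefix being smaller than the word itself.
The empty word is~$\epsilon$. If $u\leq v$ and $|u|=|v|$, then $xuy\leq xvy$ for
all words $x,y$. A nonempty word $w$ is a \emph{Lyndon word} if $w<yx$ whenever
$w=xy$ with $x,y\neq\epsilon$. We write $\calL(w)$ for the number of distinct
Lyndon factors of $w$, and we put
\[
u*v=v*u=\min(uv,\,vu).
\]

\begin{lemma}[Chen, Fox, and Lyndon~\cite{CFL}; see {\cite[Proposition~5.1.3]{Lothaire}}]
\label{lem:cfl}
A word of length at least $2$ is a Lyndon word if and only if it equals $uv$ for
some Lyndon words $u<v$.
\end{lemma}

In that situation $uv<vu$ by definition. So the lemma says that the Lyndon words
of length at least $2$ are exactly the words $u*v$, where $u$ and $v$ are
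\emph{distinct} Lyndon words.

Let $F_1=F_2=1$ and $F_n=F_{n-1}+F_{n-2}$ for $n\geq3$.
A \emph{Fibonacci Lyndon sequence} consists of two distinct letters $g_1,g_2$
followed by the words
\[
g_n=g_{n-1}*g_{n-2}\qquad(n\geq3).
\]
We have $|g_n|=F_n$, so the terms are distinct, and they are Lyndon words by
Lemma~\ref{lem:cfl}. Two letters $\wa<\wb$ give two such sequences:
\begin{gather*}
\mathtt{b},\ \mathtt{a},\ \mathtt{ab},\ \mathtt{aab},\ \mathtt{aabab},\ \mathtt{aabaabab},\ \ldots\\
\mathtt{a},\ \mathtt{b},\ \mathtt{ab},\ \mathtt{abb},\ \mathtt{ababb},\ \mathtt{ababbabb},\ \ldots
\end{gather*}

Saari describes these words differently. Let $\{f_1,f_2\}=\{\wa,\wb\}$, and for
$n\geq3$ let $f_n=f_{n-1}f_{n-2}$ and let $p_n$ be $f_n$ without its last two
letters. The \emph{Fibonacci Lyndon words of length $F_n$} over $\{\wa,\wb\}$ are
the words $\wa p_n\wb$ obtained from the two choices of $(f_1,f_2)$.
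The next lemma only matches the two descriptions. It is a familiar fact about
Christoffel words (see~\cite{BdL}), and we include its proof.

\begin{lemma}\label{lem:same}
If $g_1=f_1$ and $g_2=f_2$, then $g_n=\wa p_n\wb$ for all $n\geq3$.
\end{lemma}

\begin{proof}
We use the classical identity
\[
\{f_{n-1}f_{n-2},\ f_{n-2}f_{n-1}\}=\{p_n\wa\wb,\ p_n\wb\wa\}\qquad(n\geq3).
\]
It holds for $n=3$, and it persists because the left side for $n+1$ is the left
side for $n$ with $f_{n-1}$ prepended to both words.

The lemma is immediate for $n=3,4$, since $p_3=\epsilon$ and $p_4=f_2$.
For $n\geq5$, the identity lets us write $\{n-1,n-2\}=\{i,j\}$ with
$f_i=p_i\wb\wa$ and $f_j=p_j\wa\wb$, and it gives
$p_n=p_i\,\wb\wa\,p_j=p_j\,\wa\wb\,p_i$. By induction,
\[
g_ig_j=\wa p_n\wb=\wa p_j\,\wa\wb\,p_i\wb<\wa p_j\,\wb\wa\,p_i\wb=g_jg_i.
\qedhere
\]
\end{proof}

\section{Lyndon factors of finite words}

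The two halves of the theorem are the two lemmas of this section.

\begin{lemma}[after Gateva-Ivanova and Fl{\o}ystad~\cite{GF}]\label{lem:count}
List the distinct Lyndon factors of a finite or infinite word as $u_1,u_2,\ldots$
in order of nondecreasing length. Then $|u_k|\leq F_k$ for every term $u_k$.
If $|u_n|=F_n$ for some $n\geq3$, then $u_1,\ldots,u_n$ begin a Fibonacci Lyndon
sequence, after exchanging $u_1$ and $u_2$ if necessary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cfl}, each $u_k$ is a letter or equals $u_i*u_j$ with $j<i<k$.
Hence $u_1$ and $u_2$ are letters, and $|u_k|\leq|u_{k-1}|+|u_{k-2}|$ for
$k\geq3$. It follows that $|u_k|\leq F_k$, and that equality at $k$ forces
equality at $k-1$.

So if $|u_n|=F_n$, then for $3\leq k\leq n$ we have $u_k=u_i*u_j$ with
$F_k=F_i+F_j$ and $j<i<k$. This forces $(i,j)=(k-1,k-2)$, except that possibly
$u_4=u_3*u_1$. In that case exchange $u_1$ and $u_2$.
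\end{proof}

\begin{lemma}\label{lem:cut}
In a Fibonacci Lyndon sequence, the Lyndon factors of $g_n$, $n\geq3$, are exactly
$g_1,\ldots,g_n$.
\end{lemma}

\begin{proof}
These words are Lyndon factors of $g_n$ by construction. For the converse, start
with the single block $g_n$, and for $k=n,n-1,\ldots,3$ cut every block $g_k$ into
its two parts. After step $k$ each block is $g_{k-1}$ or $g_{k-2}$, so in the end
all blocks are letters. Fix an occurrence in $g_n$ of a Lyndon word $v\neq g_n$,
and stop at the first step after which this occurrence consists of whole blocks.
That step cuts $g_k=st$ into $s$ and $t$, where $\{s,t\}=\{g_{k-1},g_{k-2}\}$ and
$st\leq ts$. One end of $v$ is a cut just made, so
\[
v=ty\quad\text{or}\quad v=ys\qquad\text{with } y\in\{s,t\}^*.
\]
Since $st\leq ts$, moving a block $t$ to the right or a block $s$ to the left, one
block at a time, never increases a word in $\{s,t\}^*$. Thus $yt\leq ty$ and
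$sy\leq ys$. As $v$ is a Lyndon word, $y$ must be empty, and $v$ is $g_{k-1}$
or~$g_{k-2}$.
\end{proof}

For example, the first three steps for $g_6=\mathtt{aabaabab}$ give
\[
\mathtt{aab}|\mathtt{aabab},\qquad
\mathtt{aab}|\mathtt{aab}|\mathtt{ab},\qquad
\mathtt{a}|\mathtt{ab}|\mathtt{a}|\mathtt{ab}|\mathtt{ab}.
\]

\begin{theorem}[Saari~\cite{Saari}]\label{thm:main}
Let $n\geq3$, and let $w$ be a Lyndon word of length at least $F_n$. Then
$\calL(w)\geq n$. Equality holds if and only if $w$ is a Fibonacci Lyndon word of
length~$F_n$.
\end{theorem}

\begin{proof}
Put $m=\calL(w)$. The list of Lemma~\ref{lem:count} ends with $u_m=w$, so
$F_n\leq|w|\leq F_m$, and therefore $m\geq n$. If $m=n$, then $|u_n|=F_n$, so $w$
is the $n$th term of a Fibonacci Lyndon sequence. Conversely, every such term has
exactly $n$ Lyndon factors by Lemma~\ref{lem:cut}. By Lemma~\ref{lem:same}, these
terms are the Fibonacci Lyndon words of length~$F_n$.
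\end{proof}

Let $\phi=(1+\sqrt5)/2$.

\begin{corollary}[Saari~\cite{Saari}]\label{cor:log}
Every Lyndon word $w$ satisfies $\calL(w)\geq\lceil\log_\phi|w|\rceil+1$, and the
Fibonacci Lyndon words attain this bound.
\end{corollary}

\begin{proof}
Induction with $\phi^2=\phi+1$ gives $F_m\leq\phi^{m-1}$ for $m\geq1$ and
$F_m>\phi^{m-2}$ for $m\geq3$. Take $m=\calL(w)$. Then $|w|\leq F_m$ by
Lemma~\ref{lem:count}, which gives the bound. For a Fibonacci Lyndon word we have
$|w|=F_m$ with $m\geq3$, so $\lceil\log_\phi|w|\rceil=m-1$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:cut} applies to all lower Christoffel words of length
at least $2$. These are the words $st$ obtained by starting from
$(s,t)=(\wa,\wb)$ and repeatedly replacing $(s,t)$ by $(s,st)$ or $(st,t)$.
The inequality $st<ts$ is preserved, and undoing the replacements provides the
cuts. So the Lyndon factors of such a word are the two letters and the products
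formed along the way. This recovers the count of Glen, Simpson, and
Smyth~\cite{GSS} without the theory of Sturmian words.
\end{remark}

\section{Lyndon factors of infinite words}

An infinite word $\bfx$ is \emph{aperiodic} if it is not ultimately periodic, and
\emph{recurrent} if each of its factors occurs infinitely often. Its \emph{shift
orbit closure} is the set of infinite words all of whose factors occur in $\bfx$.
We write $\calL_\bfx(m)$ for the number of distinct Lyndon factors of $\bfx$ of
length at most $m$. For either choice of $(f_1,f_2)$, the limit $\bff$ of the words
$f_n$ is a \emph{Fibonacci infinite word}. We associate with it the Fibonacci
Lyndon sequence that has $g_1=f_1$ and $g_2=f_2$.

\begin{lemma}\label{lem:fib}
If $\bfx$ is in the shift orbit closure of $\bff$, then its Lyndon factors are
exactly $g_1,g_2,\ldots$. In particular,
$\calL_\bfx(m)=\calL_\bff(m)=\#\{k\geq1 : F_k\leq m\}$.
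\end{lemma}

\begin{proof}
Each factor of $\bfx$ occurs in $p_n$, and so in $g_n=\wa p_n\wb$, for all large
$n$. By Lemma~\ref{lem:cut}, $\bfx$ has no Lyndon factors other than the $g_k$.
For $2\leq k<n$, the word $g_n$ is a product of blocks $g_{k+1}$ and $g_k$, and
each block contains $g_k$. A factor of $\bfx$ of length $2F_{k+1}$ therefore
contains a whole block, and hence $g_k$. Finally, $g_1$ occurs in $g_3$.
\end{proof}

The proof of the next lemma follows~\cite[Section~4]{Saari}, where the argument for
the first claim is credited to Harju. We use a greedy choice in place of the
factorization theorem of Siromoney et al.~\cite{SMDS}.

\begin{lemma}\label{lem:greedy}
An aperiodic word $\bfx$ has infinitely many Lyndon factors. If $\bfx$ is also
recurrent, then each factor of $\bfx$ occurs in a Lyndon factor of $\bfx$.
\end{lemma}

\begin{proof}
Both claims are clear if some tail of $\bfx$ has arbitrarily long Lyndon prefixes.
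Otherwise, write $\bfx=w_1w_2\cdots$ by repeatedly removing the longest Lyndon
prefix. Then $w_i\geq w_{i+1}$, or else $w_iw_{i+1}$ would be a longer Lyndon
prefix by Lemma~\ref{lem:cfl}. This monotone sequence is not ultimately constant,
so it takes each value only finitely often. Hence $|w_i|\to\infty$, which proves
the first claim. If $\bfx$ is recurrent and $u$ is a factor, choose a factor of the
form $uvu$. A sufficiently late occurrence of it meets at most two of the $w_i$, so
one of the two copies of $u$ lies within a single~$w_i$.
\end{proof}

\begin{theorem}[Saari~\cite{Saari}]\label{thm:aperiodic}
Every aperiodic word $\bfx$ satisfies $\calL_\bfx\geq\calL_\bff$.
\end{theorem}

\begin{proof}
The list $u_1,u_2,\ldots$ of Lyndon factors of $\bfx$ is infinite by
Lemma~\ref{lem:greedy}, and $|u_k|\leq F_k$ by Lemma~\ref{lem:count}.
Now apply Lemma~\ref{lem:fib}.
\end{proof}

\begin{theorem}[Saari~\cite{Saari}]\label{thm:recurrent}
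A recurrent word $\bfx$ is aperiodic if and only if $\calL_\bfx\geq\calL_\bff$.
It satisfies $\calL_\bfx=\calL_\bff$ if and only if it lies in the shift orbit
closure of some Fibonacci infinite word.
\end{theorem}

\begin{proof}
Suppose that $\bfx$ has a tail with period $q$. By recurrence, every factor occurs
in that tail, so a factor longer than $q$ has a nonempty proper suffix that is also
a prefix. It is then not a Lyndon word, because a Lyndon word is smaller than each
of its nonempty proper suffixes~\cite[Proposition~5.1.2]{Lothaire}. So
$\calL_\bfx$ is bounded, whereas $\calL_\bff$ is not. Together with
Theorem~\ref{thm:aperiodic}, this proves the first equivalence.

Suppose that $\calL_\bfx=\calL_\bff$. Then $\bfx$ is aperiodic, and its Lyndon
factors satisfy $|u_k|=F_k$ for all $k$. By Lemma~\ref{lem:count} they form a
Fibonacci Lyndon sequence, the order of $u_1$ and $u_2$ being determined by $u_4$.
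Each factor of $\bfx$ occurs in some $u_k$ by Lemma~\ref{lem:greedy}, and hence in
the associated Fibonacci infinite word by Lemma~\ref{lem:fib}. The converse is part
of Lemma~\ref{lem:fib}.
\end{proof}

\end{document}
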